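\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\git}{/\!\!/}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\BPS}{\mathrm{BPS}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
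\title[Equivariant cohomology and BPS cohomology]{The decomposition theorem and the action of equivariant cohomology on BPS cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F43, 14L24, 14N35}

\begin{abstract}
BPS cohomology generalises the intersection cohomology of a moduli space, and is a direct summand of the vanishing cycle cohomology of the moduli stack. For quivers with potential and suitably oriented $3$-Calabi--Yau categories we construct a projection onto this summand which is linear over the cohomology ring of the stack. Thus tautological classes act on BPS cohomology even when there are strictly semistable objects. The construction uses a root of unity. We prove that, at the level of sheaves, the root of unity is necessary for vector bundles on a curve, and that no linear projection exists for principal bundles with simply connected simple structure group outside type $A$.
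\end{abstract}

\maketitle

\section*{Introduction}

Let a connected reductive group $G$ act linearly on a complex projective variety $X$, and assume there are stable points. Woolf \cite{woolf} showed that $I\!H^*(X^{ss}\git G)$ is a direct summand of $I\!H^*_G(X^{ss})$, by constructing an inclusion $\lambda$ and projections $\kappa$ in the derived category of the quotient. The larger group is a module over the ring $H^*_G(X^{ss})$, which contains the characteristic classes of the moduli problem at hand. If every semistable point is stable then the two groups agree, so these classes act on the intersection cohomology of the quotient. Otherwise the decomposition theorem gives no such action. One can compose multiplication by a class with $\lambda$ and $\kappa$, but there is no reason for the resulting operators to commute. We ask whether $\kappa$ can be chosen to be a map of modules.

The natural setting for the question is now wider than that of \cite{woolf}. Following work of Kirwan \cite{kir} and Kiem \cite{kiem} on smooth $X$, the summand was identified for quivers with the space of Donaldson--Thomas invariants \cite{mr}. Its analogue for vanishing cycle coefficients is called \emph{BPS cohomology}, and it is again a direct summand of the cohomology of the stack \cite{dm,bdikp}. For symplectic surfaces and preprojective algebras it has recently been identified, after adjoining one polynomial variable, with the span of the tautological classes \cite{dhksv,dh}. In those cases it is a submodule. This cannot be the general pattern: for a smooth stack the summand contains $1$, which generates everything. We therefore look for a quotient module.

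Our first result provides one for moduli of objects in an abelian category. Let $\M_\gamma$ be the stack of objects of class $\gamma$, and let $H=\bigoplus H_\gamma$ be the cohomological Hall algebra. Choose a character $\sigma$ of the lattice of classes which is trivial on $\gamma$ but on none of its proper summands. If $\gamma$ is $n$ times a primitive class, this is possible once we adjoin a primitive $n$th root of unity to the coefficients. We prove that
\begin{equation}\label{first}
H_\gamma=\BPS_\gamma[u]\ \oplus\ \big\langle\, ab\mp\sigma(\beta)\,ba \ :\ a\in H_\alpha,\ b\in H_\beta,\ \alpha+\beta=\gamma \,\big\rangle ,
\end{equation}
where $u$ is the first Chern class of a determinant line bundle and the sign is that of the supercommutator. The second summand is a submodule for $H^*(\M_\gamma)$. Hence this ring acts on $\BPS_\gamma$, and the action is defined on the BPS sheaf itself. The theorem applies to quivers with potential and to the $3$-Calabi--Yau categories of \cite{bdikp}. For three points on $\cc^3$, for example, the third Chern class of the tautological bundle acts equivariantly as $\pm c_3(\cc^3)/\sqrt{-27}$.

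Our second result shows that both the root of unity and the restriction to general linear groups are forced. For bundles of rank $r$ and degree $d$ on a curve of genus at least two, a linear projection of sheaves exists only if the coefficient field contains a primitive root of unity of order $\gcd(r,d)$. For principal bundles with simply connected simple structure group outside type $A$ there is none over any field of characteristic zero, although the decomposition theorem of \cite{bdikp} takes the same form for all groups.

The deep input to (\ref{first}) is the Poincar\'e--Birkhoff--Witt theorem of \cite{efi,dm,bdikp}. To it we add a standard idea from cyclic homology, that the Hochschild homology of a polynomial algebra twisted by an automorphism sees only the fixed locus. The relations in (\ref{first}) resemble Batyrev's quantum relations \cite{bat} and the Bethe equations of \cite{ns}, and the condition on $\sigma$ resembles the coprimality condition on weights in \cite{pt}. A precedent for putting such structures on an intersection complex is \cite{bp}. We do not settle the question for the intersection complex of an arbitrary singular $X$, and in the Calabi--Yau case we assume orientation data, as in \cite{bdikp}.

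In \S\ref{hall} we state the results we use. The projection is constructed in \S\ref{projection}, and the obstructions are found in \S\ref{toral}.

\tableofcontents

\section{The cohomological Hall algebra}\label{hall}

Fix a field $K$ of characteristic zero. We work with bounded below constructible complexes of $K$-vector spaces, and all functors are derived.

Let $\M=\bigsqcup_{\gamma\in\Gamma}\M_\gamma$ be the moduli stack of objects of an abelian category, graded by a lattice $\Gamma$. We assume that some homomorphism $\Gamma\to\zz$ is positive on non-zero objects, and that each $\gamma$ is a sum of classes of non-zero objects in only finitely many ways. Each $\M_\gamma$ is to be of finite type with affine diagonal, and to have a good moduli space $p:\M_\gamma\to M_\gamma$. For $\gamma\neq0$ we fix a determinant line bundle on $\M_\gamma$, on which the scalar automorphisms act with non-zero weight, and write $u$ for its first Chern class.

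We consider three situations. In each there is a perverse sheaf $\Phi_\gamma$ on $\M_\gamma$.
\begin{enumerate}
\item[(a)] The objects are the semistable vector bundles of a fixed slope on a smooth projective curve. Here $\Phi_\gamma=K[\dim\M_\gamma]$.
\item[(b)] The objects are the semistable representations of a fixed slope of a quiver with potential $W$, for a stability condition which is generic in the sense of \cite{dm}. Here $\Phi_\gamma$ is the sheaf of vanishing cycles of $\operatorname{tr}W$.
\item[(c)] The stack $\M$ is the $(-1)$-shifted symplectic moduli stack of an abelian category inside a $3$-Calabi--Yau category, with commutative orientation data as in \cite{bdikp}, and $\dim\Ext^1(E,F)=\dim\Ext^1(F,E)$ for all objects. Here $\Phi_\gamma$ is the Donaldson--Thomas sheaf. The motivating example is given by semistable sheaves on a Calabi--Yau threefold with a generic polarisation.
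\end{enumerate}
Put
$$
\A_\gamma=p_*\Phi_\gamma,\qquad \R_\gamma=p_*K,\qquad H_\gamma=H^*(\M_\gamma,\Phi_\gamma).
$$
Cup product makes $\R_\gamma$ a commutative ring in the derived category of $M_\gamma$, and $\A_\gamma$ a module over it. We write $\A=\bigoplus_{\gamma\neq0}\A_\gamma$, so our algebras have no unit.

The direct sum map $\oplus:M_\alpha\times M_\beta\to M_{\alpha+\beta}$ is finite. Hence the product $\mathcal F\boxdot\mathcal G=\oplus_*(\mathcal F\boxtimes\mathcal G)$ is exact for the perverse $t$-structure. It is symmetric monoidal. As in \cite{dm,bdikp} we modify the usual symmetry by signs which are constant on each component of $M_\alpha\times M_\beta$. All symmetric powers, and all permutations of factors in the formulae below, are taken with respect to this modified symmetry.

Let $\mathfrak F$ be the stack of short exact sequences with outer terms of classes $\alpha$ and $\beta$, and put $\gamma=\alpha+\beta$. There is a map $\gr:\mathfrak F\to\M_\alpha\times\M_\beta$ recording the outer terms, and a proper map $\ev:\mathfrak F\to\M_\gamma$ recording the middle one.

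\begin{theorem}[\cite{ks,dm,kps}]\label{product}
There are isomorphisms $\Phi_\alpha\boxtimes\Phi_\beta\cong\gr_*\ev^!\Phi_\gamma$ such that the direct images of the counits $\ev_*\ev^!\Phi_\gamma\to\Phi_\gamma$ form an associative product $\A\boxdot\A\to\A$.
\end{theorem}

For $\gamma\ne0$ the perverse cohomology of $\A_\gamma$ vanishes in degrees $\leq0$ \cite{dm,bdikp}. One defines
$$
\B_\gamma=\pH^1(\A_\gamma)[-1],\qquad \BPS_\gamma=H^*(M_\gamma,\B_\gamma),
$$
and truncation gives a canonical morphism $\lambda:\B_\gamma\to\A_\gamma$. In case (a) for genus at least two, and in case (b) when $W=0$ and stable objects exist, $\B_\gamma$ is a shift of the intersection complex of $M_\gamma$. Set $\V_\gamma=\bigoplus_{j\geq0}\B_\gamma[-2j]$, and let $\iota:\V_\gamma\to\A_\gamma$ have components $u^j\lambda$.

\begin{theorem}[{\cite[Theorems A and C]{dm}, \cite{bdikp}}]\label{pbw}
The algebra $\bigoplus_i\pH^i(\A)[-i]$ is commutative. The morphism $\Sym^{>0}\V\to\A$ obtained from $\iota$ by symmetrising and multiplying is an isomorphism.
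\end{theorem}

This isomorphism therefore respects products on perverse cohomology. In general it does not respect the products themselves.

Pull-back along $\oplus:\M_\alpha\times\M_\beta\to\M_\gamma$ makes $\A_\alpha\boxdot\A_\beta$ into an $\R_\gamma$-module.

\begin{lemma}\label{linear}
The product $\A_\alpha\boxdot\A_\beta\to\A_\gamma$ and the symmetry $\A_\alpha\boxdot\A_\beta\to\A_\beta\boxdot\A_\alpha$ are $\R_\gamma$-linear.
\end{lemma}
\begin{proof}
The product is the direct image of a morphism on $\M_\gamma$. So it is linear for the action of $\R_\gamma$ on its source through $\ev^*$. Scaling extension classes retracts $\mathfrak F$ onto the split sequences $s:\M_\alpha\times\M_\beta\to\mathfrak F$, compatibly with $\gr$. Hence $K\to\gr_*K$ is an isomorphism with inverse $s^*$, and $\ev^*=\gr^*s^*\ev^*=\gr^*\oplus^*$. This proves the first claim. The second holds because direct sum is commutative up to natural isomorphism, and signs commute with the action.
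\end{proof}

\section{Defining a linear projection}\label{projection}

Fix the class $\gamma$ of a non-zero object.

\begin{definition}
A homomorphism $\sigma:\Gamma\to K^*$ is \emph{generic} for $\gamma$ if $\sigma(\gamma)=1$, and $\sigma(\alpha)\neq1$ whenever $\alpha$ and $\gamma-\alpha$ are both classes of non-zero objects.
\end{definition}

Suppose $\gamma=n\gamma_0$ with $\gamma_0$ primitive, and that $K$ contains a primitive $n$th root of unity $\zeta$. Then generic characters exist. Indeed, extend $\gamma_0$ to a basis of $\Gamma$, send $\gamma_0$ to $\zeta$, and send the other basis vectors to distinct primes. The kernel is $\zz\gamma$, which contains no proper summand of $\gamma$ by our positivity assumption.

Fix a generic $\sigma$. Consider the sequence
\begin{equation}\label{complex}
C_2=(\A^{\boxdot3}\oplus\A^{\boxdot2})_\gamma\xrightarrow{\ \partial\ }C_1=(\A^{\boxdot2})_\gamma\xrightarrow{\ \delta\ }C_0=\A_\gamma ,
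\end{equation}
whose maps are
\begin{align*}
\delta(a\otimes b)&=ab-\sigma(b)\,ba,\\
\partial(a\otimes b\otimes c)&=ab\otimes c-a\otimes bc+\sigma(c)\,ca\otimes b,\\
\partial(a\otimes b)&=a\otimes b+\sigma(b)\,b\otimes a.
\end{align*}
These formulae abbreviate composites of products and symmetries, and $\sigma(b)$ means the value of $\sigma$ on the class of the factor $b$. By associativity and $\sigma(\gamma)=1$ we have $\delta\partial=0$.

The same formulae make sense for the free commutative algebra $\Sym^{>0}\V$. Using Theorem \ref{pbw} to identify its underlying object with $\A$, we obtain a second pair of differentials $\partial_0,\delta_0$ on the objects $C_i$. They induce the same maps on perverse cohomology as $\partial$ and $\delta$. We study them first.

\begin{proposition}\label{free}
There are direct summands $B$ of $C_2$ and $D$ of $C_1$ for which
$$
(\partial_0,\id):B\oplus D\to C_1\qquad\text{and}\qquad(\delta_0,\iota):D\oplus\V_\gamma\to C_0
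$$
are isomorphisms.
\end{proposition}
\begin{proof}
The part of $(\Sym^{>0}\V)^{\boxdot j}$ of degree $m$ in $\V$ is the object of $S_m$-coinvariants in $P_j\otimes\V^{\boxdot m}$. Here $P_j$ is the vector space with basis the ordered partitions of $\{1,\dots,m\}$ into $j$ non-empty blocks. Consequently $(C_\bullet,\partial_0,\delta_0)$ is a finite direct sum, over the unordered decompositions $\gamma=\alpha_1+\dots+\alpha_m$, of complexes
$$
\big(E_\bullet\otimes\V_{\alpha_1}\boxdot\dots\boxdot\V_{\alpha_m}\big)_\Pi .
$$
In this formula $\Pi\subset S_m$ is the stabiliser of $(\alpha_1,\dots,\alpha_m)$, and $E_\bullet$ is a complex $P_3\oplus P_2\to P_2\to P_1$ of representations of $\Pi$. The term with $m=1$ is $\V_\gamma$, placed in degree zero. By Maschke's theorem it is enough to show that
$$
E_2\to E_1\to E_0\to0
$$
is exact when $m\geq2$.

For a proper non-empty subset $S\subset\{1,\dots,m\}$ let $e_S\in E_1$ be the partition with second block $S$. Put $\sigma_S=\sigma(\sum_{i\in S}\alpha_i)$, which differs from $1$ by genericity. The map to $E_0=K$ sends $e_S$ to $1-\sigma_S$, so it is onto.

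Let $S$ and $T$ be disjoint and non-empty. We claim that
\begin{equation}\label{cocycle}
\frac{e_S}{1-\sigma_S}\equiv\frac{e_T}{1-\sigma_T}
\end{equation}
modulo the image of $E_2$. If $S\cup T$ is a proper subset then $P_3$ supplies the relations
$$
e_T+\sigma_Te_S\equiv e_{S\cup T}\equiv e_S+\sigma_Se_T ,
$$
which give (\ref{cocycle}). If $S$ and $T$ are complementary then $P_2$ supplies $e_S\equiv-\sigma_Se_T$, and (\ref{cocycle}) follows from $\sigma_S\sigma_T=1$.

Every proper subset is disjoint from some singleton, and distinct singletons are disjoint from one another. So the quotient of $E_1$ by the image of $E_2$ has dimension at most one, and it maps isomorphically to $E_0$.
\end{proof}

\begin{theorem}\label{main}
In each of the situations (a), (b) and (c), let $\sigma$ be generic for $\gamma$. There is a unique morphism $\kappa:\A_\gamma\to\B_\gamma$ such that
$$
\kappa\lambda=\id,\qquad\kappa\delta=0,\qquad\kappa u=0.
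$$
There is a unique $\R_\gamma$-module structure on $\B_\gamma$ for which $\kappa$ is linear.
\end{theorem}
\begin{proof}
Take $B$ and $D$ as in Proposition \ref{free}. The morphisms
\begin{equation}\label{isos}
(\partial,\id):B\oplus D\to C_1\qquad\text{and}\qquad(\delta,\iota):D\oplus\V_\gamma\to\A_\gamma
\end{equation}
induce the same maps on perverse cohomology as those in the proposition. So they too are isomorphisms.

Use the second one to define $\kappa$ as the projection to $\V_\gamma$, followed by the projection to its first summand $\B_\gamma$. Then $\kappa\lambda=\id$, and $\kappa\delta$ vanishes on $D$. Since $\delta\partial=0$, the first isomorphism in (\ref{isos}) shows that $\kappa\delta$ vanishes on all of $C_1$. By Lemma \ref{linear} the morphism $\delta$ is $\R_\gamma$-linear, so $\kappa u\delta=\kappa\delta u=0$. Also $\kappa u\iota=0$ by the definition of $\iota$. Hence $\kappa u=0$.

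The second isomorphism in (\ref{isos}) also shows that $\id-\lambda\kappa$ factors through
$$
\rho=(\delta,u):C_1\oplus\A_\gamma[-2]\to\A_\gamma .
$$
This proves that $\kappa$ is unique. Now let $\mu:\R_\gamma\otimes\A_\gamma\to\A_\gamma$ be the action. As $\rho$ is linear and $\kappa\rho=0$, we have $\kappa\mu(\id\otimes\rho)=0$. Therefore
\begin{equation}\label{descent}
\kappa\mu=\bar\mu\,(\id\otimes\kappa),\qquad\text{where }\bar\mu=\kappa\mu(\id\otimes\lambda).
\end{equation}
Because $\kappa$ has a right inverse, (\ref{descent}) determines $\bar\mu$, and $\bar\mu$ inherits the associative and unit laws from $\mu$.
\end{proof}

\begin{corollary}\label{cohomology}
The decomposition (\ref{first}) holds, and $\BPS_\gamma$ is a quotient of $H_\gamma$ as a module over $H^*(\M_\gamma)$. This ring also acts on the cohomology of $\B_\gamma$ over any locally closed subset of $M_\gamma$, with any supports.
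\end{corollary}
\begin{proof}
Take cohomology in (\ref{isos}), and use the K\"unneth formula to identify the image of $\delta$. The remaining claims follow from (\ref{descent}).
\end{proof}

\begin{remark}
The second summand in (\ref{first}) is defined by the graded algebra $H$ alone. So $\BPS_\gamma[u]$ can be recovered as a quotient without reference to the perverse filtration. Every even derivation of $H$ which preserves the $\Gamma$-grading acts on this quotient. If $\BPS_\gamma[u]\subset H_\gamma$ happens to be stable under a class, as in \cite{dhksv,dh}, then our action of that class is the restricted one modulo $u$, and it does not depend on $\sigma$.
\end{remark}

\begin{example}
Take the quiver with three loops $x,y,z$ and the potential $W=x[y,z]$, which describes sheaves of finite length on $\cc^3$. Let the two-dimensional torus preserving $W$ scale the loops with weights $t_1,t_2,t_3$ of sum zero. Write $e_2$ and $e_3$ for their elementary symmetric functions, which are the equivariant Chern classes of $\cc^3$.

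The results of \S\ref{hall} hold equivariantly \cite{dav,hj}, and hence so does Theorem \ref{main}. Moreover $\BPS_n$ is free of rank one over $K[t_1,t_2]$, see \cite{dav}. So the Chern classes $c_i$ of the tautological bundle act by homogeneous polynomials in the $t_a$, with $c_1=u$ acting by zero. Any permutation of the loops, multiplied by its sign, preserves $W$. By uniqueness these polynomials are symmetric. Thus $c_2$ acts by a multiple of $e_2$, and $c_3$ by a multiple of $e_3$.

The cohomology of $\M_n$ is itself the Hall algebra for $W=0$. By the projection formula $\delta(f)\cdot v=\delta(f\cdot\oplus^*v)$, where $f$ is an ordinary cohomology class and $v$ is a vanishing cycle class. So the twisted commutators for $W=0$ annihilate $\BPS_n$. They are computed by the shuffle formula \cite{ks}
$$
fg=\sum_{I\sqcup J}f(x_I)\,g(x_J)\prod_{i\in I,\,j\in J}\frac{h(x_j-x_i)+e_3}{x_j-x_i},\qquad h(w)=w^3+e_2w,
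$$
in which the $x_i$ are the Chern roots. For $n=2$ we find $\delta(1\otimes1)=4((x_1-x_2)^2+e_2)$. Hence $c_2$ acts as $e_2/4$.

For $n=3$ let $\sigma(1)=\zeta$. The twisted commutator of $x^k$ in rank one with $1$ in rank two is $\sum_ix_i^kF_i/\prod_{j\neq i}(x_j-x_i)$, where
$$
F_i=\prod_{j\neq i}\big(h(x_j-x_i)+e_3\big)-\zeta^2\prod_{j\neq i}\big(h(x_j-x_i)-e_3\big).
$$
Set $e_2=0$, so that $c_1=c_2=0$ and the $x_i$ are the cube roots of $c_3$. Then every $F_i$ equals $(1-\zeta^2)(27c_3^2+e_3^2)$, and so does the sum for $k=2$. Hence $c_3$ acts as $\pm e_3/\sqrt{-27}$. In particular the action is not defined over $\qq$.
\end{example}

\section{Toral points}\label{toral}

We now return to intersection cohomology, and allow any reductive stabilisers. Let $\X$ be a smooth connected stack of finite type with affine diagonal. Suppose it has a good moduli space $p:\X\to Y$, and that there are stable points. Put $\R=p_*K$, and let $\I$ be the intersection complex of $Y$, shifted to agree with $K$ on the stable locus. There is a morphism $\lambda:\I\to\R$ which is the identity there \cite{woolf,kinjo}.

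By a \emph{linear projection} we mean a morphism $\kappa:\R\to\I$ such that $\kappa\lambda=\id$ and the composite $\R\otimes\R\to\R\to\I$ factors through $\id\otimes\kappa$. Suppose that one is given. For closed subsets $Z,Z'$ of an analytic open set $\Omega\subset Y$, and classes $a\in H^*_{Z'}(\Omega,\R)$ and $b\in H^*_Z(\Omega,\R)$, linearity gives
\begin{equation}\label{ideal}
\kappa b=0\ \text{ in }H^*_Z(\Omega,\I)\quad\Longrightarrow\quad\kappa(ab)=0\ \text{ in }H^*_{Z\cap Z'}(\Omega,\I).
\end{equation}

\begin{definition}
Let $y\in Y$, and let $T$ be the stabiliser of the closed point over it. We say that $y$ is \emph{toral of rank $k$} if $T$ is diagonalisable of dimension $k$, and the tangent space is $N_0\oplus N$, where $T$ acts trivially on $N_0$, while $N$ is self-dual and has no invariants as a representation of the identity component $T^\circ$.
\end{definition}

By the slice theorem \cite{ahr}, near such a point $p$ is modelled on
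$$
N_0\times[N/T]\to N_0\times N\git T .
$$
We take $\Omega$ to be the product of a small ball with a small conical neighbourhood of the vertex, and omit it from the notation. Let $S\subset\Omega$ be the image of $N_0$, and write $\dim N=2m$.

For a non-zero real cocharacter $\nu$ of $T$, let $Z_\nu$ be the image of $N_0\times N^\nu$. The subspace $N_0\times N^{\nu\geq0}$ lies over $Z_\nu$, so its Thom class gives an element
$$
\theta_\nu\in H^*_{Z_\nu}(\R).
$$
The weights of $N$ divide the real cocharacters into chambers. If $\nu$ lies in a chamber $C$ then $Z_\nu=S$, and $\theta_\nu$ is a class $\theta_C$ of degree $2m$ depending only on $C$. When $k=2$ we write $s$ for the number of lines spanned by weights, so that there are $2s$ chambers.

\begin{lemma}\label{costalk}
Let $y$ be toral of rank one or two. The classes $\theta_C$ form a basis of $H^{2m}_S(\R)$, and their images under $\kappa$ span $H^{2m}_S(\I)$. The latter space has dimension $1$ in rank one and $s-1$ in rank two, and $H^j_S(\I)=0$ for $j<2m$.
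\end{lemma}
\begin{proof}
The irreducible components of the null cone of $N$ are the subspaces $N^{\nu>0}$, one for each chamber. All have codimension $m$, so their classes form a basis of $H^{2m}_S(\R)$. Their images span because $\kappa$ has a right inverse.

A general character $\chi$ of $T$ gives a proper birational map $N\git_\chi T\to N\git T$ whose source has finite quotient singularities. Consider the locus where the identity component of the stabiliser is a given torus of rank $k'>0$, acting non-trivially on $2m'$ coordinates. It has codimension $2m'-k'$, and the fibres over it have dimension $m'-k'$. So the map is small, and $H^j_S(\I)$ is the homology of the central fibre in degree $4m-2k-j$.

This vanishes for $j<2m$. For $j=2m$ it has a basis indexed by the components of the fibre, that is, by the chambers whose positive weights span a cone containing $\chi$. In rank one there is one such chamber. In rank two these cones are the unions of $s-1$ consecutive sectors among the $2s$ cut out by the weights, so there are $s-1$.
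\end{proof}

At a toral point $y$ of rank one we may therefore define $q(y,\nu)\in K\cup\{\infty\}$ by
\begin{equation}\label{ratio}
\kappa\theta_\nu=q(y,\nu)\,\kappa\theta_{-\nu}.
\end{equation}
The value $\infty$ means that $\kappa\theta_{-\nu}=0$. By construction $q$ is locally constant along $S$, and $q(y,-\nu)=q(y,\nu)^{-1}$.

\begin{lemma}\label{nondegenerate}
If $T=\cc^*$ and the weights of $N$ are $\pm1$, then $q(y,\nu)\neq(-1)^m$.
\end{lemma}
\begin{proof}
Forgetting supports sends $\theta_\nu$ and $\theta_{-\nu}$ to the Euler classes $(-w)^m$ and $w^m$, where $w$ generates $H^2(BT)$. So the kernel of $H^{2m}_S(\R)\to H^{2m}(\R)$ is spanned by $\theta_\nu-(-1)^m\theta_{-\nu}$. On the other hand $H^{2m}(\I)=0$, since the central fibre above has dimension $m-1$. Hence $\lambda$ maps the line $H^{2m}_S(\I)$ isomorphically onto this kernel. As $\kappa\lambda=\id$, the projection $\kappa$ does not vanish on it.
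\end{proof}

Now let $y$ be toral of rank two. Number the chambers cyclically as $C_i$ for $i\in\zz/2s$, and let $\nu_i$ lie on the ray separating $C_{i-1}$ from $C_i$. A connected dense open subset $Z^\circ$ of $Z_{\nu_i}$ consists of toral points of rank one. We write $q(\nu_i)$ for the constant value of $q(\,\cdot\,,\nu_i)$ on it.

\begin{proposition}\label{chambers}
In $H^{2m}_S(\I)$ we have $\kappa\theta_{C_i}=q(\nu_i)\,\kappa\theta_{C_{i+s-1}}$.
\end{proposition}
\begin{proof}
Put $\nu=\nu_i$ and $l=\dim N^{\nu<0}$. Then $\theta_{\pm\nu}$ have degree $2l$, and $Z_\nu$ has codimension $2l-1$. We first show that (\ref{ratio}) holds in $H^{2l}_{Z_\nu}(\I)$.

It holds near each point of $Z^\circ$. The local cohomology sheaves of $\I$ along $Z^\circ$ vanish below degree $2l$ by Lemma \ref{costalk}, so it holds along the whole of $Z^\circ$. The complement $Z_\nu\setminus Z^\circ$ has codimension at least $2l$ in $\Omega$. By the cosupport axiom, $\I$ has no cohomology of degree $2l$ with supports in this complement. So the relation holds in $H^{2l}_{Z_\nu}(\I)$.

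Choose $\nu'\in C_i$. Let $\eta$ be the Thom class of the subspace obtained by setting to zero the coordinates of $N^\nu$ on which $\nu'$ is negative, and let $Z'$ be the image of this subspace in $\Omega$. Good quotients preserve intersections of closed invariant subsets, so $Z'\cap Z_\nu=S$. Thom classes multiply under transverse intersection, so
$$
\eta\,\theta_\nu=\theta_{\nu+\epsilon\nu'}=\theta_{C_i}\qquad\text{and}\qquad\eta\,\theta_{-\nu}=\theta_{-\nu+\epsilon\nu'}=\theta_{C_{i+s-1}}
$$
for small $\epsilon>0$. Now apply (\ref{ideal}).
\end{proof}

\begin{theorem}\label{sharp}
Fix a smooth projective curve of genus $g\geq2$.
\begin{enumerate}
\item Let $\X$ be the stack of semistable bundles of rank $r$ and degree $d$, modulo scalar automorphisms, and let $n=\gcd(r,d)$. A linear projection exists if and only if $K$ contains a primitive $n$th root of unity.
\item Let $\X$ be the stack of semistable $G$-bundles, where $G$ is simple, simply connected and not of type $A$. Then no linear projection exists.
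\end{enumerate}
\end{theorem}
\begin{proof}
(1) Given the root of unity, pull back from $\X$ to $\M_\gamma$ and apply the projection of Theorem \ref{main}.

Conversely, suppose that $\kappa$ exists. We may assume $n\geq3$. Say that a bundle of slope $d/r$ has \emph{size} $a$ if its rank is $ar/n$. A sum of $k+1$ distinct stable bundles $E_i$ of this slope is a toral point of rank $k$, with $N=\bigoplus_{i\neq j}\Ext^1(E_i,E_j)$.

Take $k=1$, let $E_1$ have size $a$, and let $\nu$ scale $E_1$ with positive weight. Such pairs $(E_1,E_2)$ form a connected family, so $q$ has a constant value $q_a$ on it, and $q_{n-a}=q_a^{-1}$. In this case $m=a(n-a)(r/n)^2(g-1)$. Since $a(n-a)\equiv a(n-1)$ modulo $2$, Lemma \ref{nondegenerate} says that
\begin{equation}\label{primitive}
q_a\neq\varepsilon^a\quad\text{for }0<a<n,\qquad\text{where }\varepsilon=(-1)^{(n-1)(r/n)^2(g-1)}.
\end{equation}

Next take $k=2$, with summands of sizes $a,b,c$. Then $s=3$, and Proposition \ref{chambers} links the six chambers into two cycles of length three. The classes in each cycle span at most a line. By Lemma \ref{costalk} they span a plane altogether, so the three linear equations in each cycle have a non-zero solution. In one cycle the rays are those scaling $E_1$, $E_2$ and $E_3$. The vanishing of its determinant says that either $q_a,q_b,q_c$ lie in $K^*$ and have product $1$, or both $0$ and $\infty$ occur among them.

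Apply this to the sizes $1$, $a$ and $n-a-1$, for $1\leq a\leq n-2$. If $q_1=0$ we find by induction that $q_a=0$ for all $a$, which contradicts $q_{n-1}=q_1^{-1}$. Likewise $q_1\neq\infty$. The same induction now gives $q_a=q_1^a$, and so $q_1^n=1$. As $\varepsilon^n=1$, it follows from (\ref{primitive}) that $\varepsilon q_1$ is a primitive $n$th root of unity.

(2) Let $w_0$ be the longest element of the Weyl group. There are two simple roots which are fixed by $-w_0$ and have different coefficients $a\neq b$ in the highest root. In Bourbaki's numbering we may take $\alpha_1,\alpha_2$ in type $D$, and $\alpha_2,\alpha_4$ in type $E_6$. In the remaining types $w_0=-1$ and the coefficients are not all equal.

Let $L$ be the Levi subgroup obtained by deleting these two roots, and let $T$ be its centre. Then $T$ has dimension two, and $w_0$ acts on its Lie algebra by $-1$. The weights of $T^\circ$ on $\mathfrak g$ include $(1,0)$, $(0,1)$, $(1,1)$ and $(a,b)$. The third of these comes from the sum of the simple roots along the path joining our two nodes.

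Choose a homomorphism from the fundamental group of the curve to a maximal compact subgroup of $L$, with dense image and factoring through a free group of rank $g$. It defines a topologically trivial $L$-bundle. The induced $G$-bundle is polystable, and its automorphism group is the centraliser of the image \cite{ram}, which is $T$. By Riemann--Roch each non-zero weight of $T^\circ$ occurs in the tangent space with $g-1$ times its multiplicity in $\mathfrak g$. We have therefore found a toral point of rank two with $s\geq4$.

Suppose that $\kappa$ exists. Let $\nu$ be one of the $\nu_i$, and let $L'$ be its centraliser in $G$. The general points of $Z_\nu$ are induced from topologically trivial stable $L'$-bundles, and have stabiliser the centre of $L'$. All such $L'$-bundles form a connected family, on which $q(\,\cdot\,,\nu)$ is constant. Conjugation by a representative of $w_0$ preserves this family and the induced $G$-bundles, and it exchanges $\nu$ with $-\nu$. Hence $q(\nu)=q(\nu)^{-1}$, so that $q(\nu)=\pm1$.

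By Proposition \ref{chambers} the classes $\kappa\theta_{C_i}$ and $\kappa\theta_{C_{i+s-1}}$ now agree up to sign for every $i$. Their span has dimension at most $\gcd(s-1,2s)\leq2$. By Lemma \ref{costalk} it has dimension $s-1\geq3$, which is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{sharp} concerns morphisms of complexes on $Y$. This includes every projection obtained, as in \cite{kir,woolf}, by applying the decomposition theorem to a resolution. It does not exclude linear maps on global cohomology which are not induced in this way. In part (1) the proof attaches a primitive root of unity to each linear projection, but we have not shown that this root determines the projection.
\end{remark}

\end{document}
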